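\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\on}{\overline{\mathfrak{n}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
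\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Principal subspaces over the integers and in prime characteristic]{Principal subspaces of standard modules for twisted affine Kac-Moody Lie algebras over the integers and in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a presentation, valid over every commutative ring, of the principal subspace of every standard module of type $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$. Using it, we find exactly the rings over which divided powers can be dispensed with. We then find exactly the primes $p$ for which the presentation holds for the irreducible module in characteristic $p$. The answer depends on the highest weight only through its level $k$. Outside three explicit cases with $k\le 3$, the condition is $p\equiv\pm1 \pmod{k+h^\vee}$.
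\end{abstract}

\maketitle

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} attached to each standard module for an affine Lie algebra its principal subspace, which the positive root currents generate from a highest weight vector. In type $A_1^{(1)}$ these spaces have bases of the kind found by Lepowsky and Primc \cite{LP}, and their characters are the Andrews-Gordon sums. Capparelli, Lepowsky and Milas \cite{CLM} derived these characters from presentations by generators and relations. Calinescu, Lepowsky and Milas proved such presentations for all standard $A_1^{(1)}$-modules and for the level one modules of untwisted type $A,D,E$ \cite{CalLM1}, \cite{CalLM2}.

The twisted theory began with \cite{CalLM3} and \cite{CalMPe}. Our starting point is the theorem of Penn and Sadowski \cite[Theorem 5.1]{PS1} on the basic modules of type $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$ and $E_6^{(2)}$. It says that the annihilator of the highest weight vector is generated by the nonnegative modes and the coefficients of the squares of the simple root currents. The basic $D_4^{(3)}$-module is treated in \cite{PS2}, and higher levels in type $A_2^{(2)}$ in \cite{CalPS}. Extending Georgiev's method \cite{G}, Butorac and Sadowski \cite{BS} found bases and characters for the highest weights $k\Lambda_0$ in the four types considered here. Butorac and Ko\v{z}i\'c \cite{BK} did so for rectangular highest weights in the two infinite families.

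These results are over $\CC$. Standard modules, however, have integral forms \cite{Ga}, \cite{Mi}, and so give rise to Weyl modules and irreducible modules over any field. The primes for which the basic module stays irreducible were found by De Concini, Kac and Kazhdan \cite{DKK} and, including the twisted types, by Brundan and Kleshchev \cite{BrK}. At higher level Lai \cite{La} constructed many reducible Weyl modules, also for large primes.

In this paper we extend the theorem of Penn and Sadowski to all highest weights and all coefficient rings, and we determine its exact range of validity. Let the affine algebra come from a diagram automorphism of order $r$ of a simple Lie algebra $\g$ with Cartan matrix $C$, Coxeter number $h$ and exponents $m_1,\dots,m_N$. Let $\Lambda$ be any dominant integral weight of level $k\geq1$. We prove the following.
\begin{enumerate}
\item[(A)] Over every commutative ring, the principal subspace of the Weyl module is presented by the vanishing of the nonnegative modes, the relations $x_{\alpha_i}(z)^j/j!=0$ for $j>k$, and explicit initial conditions (Theorem \ref{thmA}).
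\item[(B)] The presentation without divided powers, which is the form used in \cite{PS1}, holds if and only if $r\,(k+1)!$ is invertible (Theorem \ref{thmB}).
\item[(C)] In characteristic $p$, the presentation in (A) holds for the irreducible module if and only if
\begin{equation}\label{Dintro}
\cD=\det C\cdot\prod_{i=1}^N\prod_{j=1}^{k-1}2\sin\frac{\pi(m_i+j)}{k+h}
\end{equation}
lies in $\ZZ_p^\times$. These primes are listed in Theorem \ref{thmC}.
\end{enumerate}
The number $\cD$ is the sum of the squares of the quantum dimensions of the untwisted level $k$ modules. We do not treat type $A_{2l}^{(2)}$, and we do not find the additional relations at the primes excluded in (C).

The paper is organized as follows. Section 2 fixes notation and states the facts about integral forms and Demazure modules that we use. In Section 3 we define the principal subspaces and their ideals of relations, and bound the quotients using the filtration of \cite{FS}. In Section 4 we exhaust the principal subspace by translates of Demazure modules, and describe the boundary divisors of the corresponding Schubert varieties. The geometric point of view is that of \cite{FS}; for presentations of Demazure modules see Polo \cite{Po} and Mathieu \cite{M2}. Section 5 studies the contravariant form. As a tool we prove there an affine form of Jantzen's sum formula \cite[II.8]{J}, using Euler characteristics in the spirit of Andersen and Kulkarni \cite{AK}. We analyze it with the Galois symmetry of quantum dimensions (cf.\ \cite{CG}) and with distribution relations (cf.\ \cite{KL}). The three theorems are proved in Section 6.

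\section{The Setting}

Let $\g$ be of type $A_{2l-1}$ ($l\ge2$), $D_{l+1}$ ($l\geq3$) or $E_6$ with a diagram automorphism $\nu$ of order $r=2$, or of type $D_4$ with $\nu$ of order $r=3$. Write $\Delta$ for its root system and $N$ for its rank. Let $\tilde\g$ be the associated twisted affine Kac-Moody algebra. Its simple roots $\alpha_0,\dots,\alpha_l$ are numbered as in \cite{K}. It has Chevalley generators $e_i,f_i$, null root $\delta$, central element $\mathbf c$, Weyl vector $\rho$ and Weyl group $\cW$.

Let $\Phi$ be the finite root system with simple roots $\alpha_1,\dots,\alpha_l$, root lattice $Q$, weight lattice $P$ and Weyl group $\cW_\Phi$, so that $\cW=\cW_\Phi\ltimes Q$. Normalize the invariant form so that $d_\alpha=\ip{\alpha}{\alpha}/2$ is $1$ for short and $r$ for long real roots. Put $\alpha^\vee=\alpha/d_\alpha$ and $d_i=d_{\alpha_i}$. The level of a weight $\lambda$ is $\ip{\lambda}{\delta}$, and $h^\vee=\ip{\rho}{\delta}$ equals $h$. The real roots are
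\[
\eta=\alpha+nd_\alpha\delta\qquad(\alpha\in\Phi,\ n\in\ZZ),
\]
and we write $\bar\eta=\alpha$. Restriction to the $\nu$-fixed part of the Cartan subalgebra maps $\Delta$ onto $\Phi$ and preserves heights. The fiber over $\alpha$ has $r/d_\alpha$ elements.

For $m\geq1$ let $l_m$ be the number of nodes $1\le i\le l$ with $d_i\mid m$. This is the multiplicity of $m\delta$. Let $b_m$ be the determinant of the Cartan matrix on these nodes. In the four types $(b_1,b_r)$ is $(l,2)$, $(2,2)$, $(3,1)$, $(2,1)$, and
\begin{equation}\label{lb}
l_1+\dots+l_r=N,\qquad b_1\cdots b_r=\det C .
\end{equation}

We use the Chevalley basis given by the loop realization of $\tilde\g$, taking representatives of the $\nu$-orbits of simple roots that form a connected subdiagram. It contains vectors $x_\eta=x_\alpha(n)$ of weight $\eta=\alpha+nd_\alpha\delta$ and vectors $h_i(n)$ of weight $nd_i\delta$, with
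\begin{equation}\label{heis}
[h_i(m/d_i),h_j(-m/d_j)]=m\ip{\alpha_i^\vee}{\alpha_j^\vee}\,\mathbf c .
\end{equation}
Thus $x_{\alpha_i}(n)$ is a fixed multiple of the operator $x^{\hat\nu}_{\alpha_i}(nd_i/r)$ of \cite{PS1}, up to the numbering of the nodes. For each $\alpha\in\Phi_+$, the $x_{\alpha}(n)$ are the elements $e\otimes t^n$ of a copy of $\widehat{\mathfrak{sl}}_2$ with central element $\mathbf c$.

Write $x^{(j)}=x^j/j!$. Let $U_\ZZ$ be the Kostant form of $U(\tilde\g)$, and let $U_\ZZ^+$ and $U_\ZZ^-$ be the subrings generated by the $e_i^{(j)}$ and by the $f_i^{(j)}$. By \cite{Mi} and \cite{BN}, $U_\ZZ^-$ has a PBW basis. Its elements are ordered products of divided powers of real root vectors and of one Schur function for each $1\le i\le l$, the power sums being the $h_i(-n)$.

Throughout, $\Lambda$ is dominant integral of level $k\geq1$, and $\kappa=k+h$. Let $v$ be a highest weight vector of the standard module with highest weight $\Lambda$. For a commutative ring $\KK$, the \emph{Weyl module} is
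\[
V_\KK(\Lambda)=\KK\otimes_\ZZ U_\ZZ v .
\]
All modules and submodules are graded by weights. For a field $\FF$, the irreducible module $L_\FF(\Lambda)$ is the quotient of $V_\FF(\Lambda)$ by the radical of the contravariant form.

Let $\FF$ be algebraically closed and let $w\in\cW$, with lift $\dot w$. Let $V_w=U_\FF^+\dot wv$ be the Demazure module and $X_w\subset\PP(V_w)$ the Schubert variety. The $V_w$ increase with the Bruhat order and exhaust $V_\FF(\Lambda)$. Let $L_i$ be the Levi group of semisimple rank one attached to $\alpha_i$, and $B_i$ its positive Borel subgroup. The following results of Mathieu \cite{M1}, \cite{M2} hold in every characteristic (see also Littelmann \cite{Li}).
\begin{enumerate}
\item[(S1)] The character of $V_w$ does not depend on $\FF$.
\item[(S2)] $X_w$ is normal, and $H^0(X_w,\mathcal O(1))=V_w^*$.
\item[(S3)] If $s_iw>w$, then $\ind_{B_i}^{L_i}V_w^*=V_{s_iw}^*$ and $R^1\ind_{B_i}^{L_i}V_w^*=0$.
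\end{enumerate}

\section{Principal subspaces}

Let $\on_\ZZ$ be the Lie ring spanned by the $x_\alpha(n)$ with $\alpha\in\Phi_+$ and $n\in\ZZ$. Let $\cN\subset U_\ZZ$ be the ring generated by their divided powers. The ordered monomials in these divided powers, for any fixed order, are a basis of $\cN$. A subscript $\KK$ denotes extension of scalars. We write $\cN^\alpha$ for the commutative subring generated by the $x_\alpha(n)^{(j)}$ with $\alpha$ fixed.

\begin{defn}
The \emph{principal subspace} of $V_\KK(\Lambda)$ is $W_\KK(\Lambda)=\cN_\KK\cdot v$. The principal subspace of $L_\FF(\Lambda)$ is the image of $W_\FF(\Lambda)$. We write
\[
f_\Lambda:\cN_\KK\to V_\KK(\Lambda),\qquad \bar f_\Lambda:\cN_\FF\to L_\FF(\Lambda)
\]
for the maps $a\mapsto a\cdot v$.
\end{defn}

For $\alpha\in\Phi_+$ define
\begin{equation}\label{Rdef}
R_j(\alpha|t)=\sum_{\substack{a_1+a_2+\cdots=j\\ a_1+2a_2+\cdots=t}}\ \prod_{n\geq1}x_\alpha(-n)^{(a_n)}
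=\frac1{j!}\sum_{\substack{n_1,\dots,n_j\geq1\\ n_1+\dots+n_j=t}}x_\alpha(-n_1)\cdots x_\alpha(-n_j).
\end{equation}
Let $\Phi_\Lambda=\{\alpha\in\Phi_+:\ip{\Lambda}{\alpha^\vee}>0\}$, which is empty for $\Lambda=k\Lambda_0$. Let $I_\Lambda\subset\cN_\KK$ be the left ideal generated by
\begin{align}
&x_\alpha(n)^{(j)} &&(\alpha\in\Phi_+,\ n\geq0,\ j\geq1),\label{I1}\\
&R_j(\alpha_i|t) &&(1\le i\le l,\ t\ge j>k),\label{I2}\\
&x_\alpha(-1)^{(j)} &&(\alpha\in\Phi_\Lambda,\ j>k-\ip{\Lambda}{\alpha^\vee}).\label{I3}
\end{align}
In the ordinary enveloping algebra $U(\on_\KK)$, let $J_\Lambda$ be the left ideal generated by the $x_\alpha(n)$ with $n\geq0$ and by
\[
\sum_{\substack{n_1,\dots,n_{k+1}\geq1\\ n_1+\dots+n_{k+1}=t}}x_{\alpha_i}(-n_1)\cdots x_{\alpha_i}(-n_{k+1}),
\qquad x_\alpha(-1)^{k+1-\ip{\Lambda}{\alpha^\vee}}\quad(\alpha\in\Phi_\Lambda).
\]
On a standard module of level $k$, the $(k+1)$-st power of each root current vanishes \cite{LP}. Also $\ip{\Lambda}{(d_\alpha\delta-\alpha)^\vee}=k-\ip{\Lambda}{\alpha^\vee}$. Hence both ideals annihilate $v$, first over $\ZZ$ and then over every $\KK$.

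\begin{rem}
For $\KK=\CC$, $r=2$ and $\Lambda=\Lambda_0$, our $J_\Lambda$ is the ideal in \cite[Theorem 5.1]{PS1}.
\end{rem}

\begin{lem}\label{rankone}
Let $0\le c\le k$. Let $\Gamma_c$ be the quotient of the divided power ring on $y_1,y_2,\dots$ by the $y_1^{(j)}$ with $j>c$ and the elements \eqref{Rdef} with $j>k$, where $y_n$ replaces $x_\alpha(-n)$. Then $\Gamma_c$ is spanned over $\ZZ$ by the monomials $\prod y_n^{(a_n)}$ with $a_1\le c$ and $a_n+a_{n+1}\le k$ for all $n$.
\end{lem}

\begin{proof}
A monomial with $a_1>c$ is zero. Suppose that $j=a_n+a_{n+1}>k$. The factor $y_n^{(a_n)}y_{n+1}^{(a_{n+1})}$ occurs with coefficient $1$ in one of the relations of degree $j$, and it is the unique term of that relation with least $\sum m^2a_m$. Multiply the relation by the remaining factors, which involve neither $y_n$ nor $y_{n+1}$. This writes the monomial as an integral combination of monomials of the same degree and weight with larger $\sum m^2a_m$. There are finitely many monomials of that degree and weight, so the process ends.
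\end{proof}

\begin{cor}\label{stable}
If $k!$ is invertible in $\KK$, every $\on_\KK$-submodule of $V_\KK(\Lambda)$ is an $\cN_\KK$-submodule.
\end{cor}

\begin{proof}
A vector $u$ is killed by all $x_\alpha(n)^{(j)}$ with $j\geq1$ and $n\geq n_0$, for some $n_0$. Sending $y_n$ to $x_\alpha(n_0-n)$ makes $\cN^\alpha_\KK u$ a quotient of $\KK\otimes\Gamma_k$. The monomials of Lemma \ref{rankone} have all exponents at most $k$, so they are unit multiples of ordinary monomials.
\end{proof}

Put $q=e^{-\delta}$ and $(q;q)_n=(1-q)\cdots(1-q^n)$. Butorac and Sadowski \cite{BS} proved that the character of $W_\CC(k\Lambda_0)$, divided by $e^{k\Lambda_0}$, is
\begin{equation}\label{BS}
\chi_k=\sum_{(n_{i,a})}\frac{q^{\frac12\sum\ip{\alpha_i}{\alpha_j}\min(a,b)\,n_{i,a}n_{j,b}}}{\prod_{i,a}(q^{d_i};q^{d_i})_{n_{i,a}}}\;e^{\sum a\,n_{i,a}\alpha_i},
\end{equation}
where $n_{i,a}\geq0$ for $1\le i\le l$ and $1\le a\le k$. We now check that the argument of \cite{FS} for the upper bound survives in most characteristics.

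\begin{prop}\label{upper}
If $r(k+1)!\neq0$ in the field $\FF$, then the character of $M=U(\on_\FF)/J_{k\Lambda_0}$ is coefficientwise at most $\chi_k$.
\end{prop}

\begin{proof}
The nonzero structure constants of $\on_\ZZ$ are among $\pm1,\pm2,\pm r$, so the $x_{\alpha_i}(n)$ generate $\on_\FF$. Put $X_i(z)=\sum_nx_{\alpha_i}(n)z^{-d_i(n+1)}$. The currents $X_i$ and $X_j$ commute unless $d_{ij}=-\ip{\alpha_i}{\alpha_j}$ is positive, and in that case
\begin{equation}\label{local}
(z^{d_{ij}}-w^{d_{ij}})^{\min(a,b)}\,[X_i(z)^a,X_j(w)^b]=0 .
\end{equation}
It suffices to check this over $\CC$, because $M$ is a quotient of the reduction of the torsion-free module induced from the nonnegative modes. Let $\gamma,\gamma'$ be adjacent simple roots of $\g$, and consider $u=x_\gamma(-1)^a\one$ and $u'=x_{\gamma'}(-1)^b\one$ in the vertex algebra generated by the positive root currents of $\g$. A nonzero vector of charge $a\gamma+b\gamma'$ has conformal weight at least $\max(a,b)$, so $u_nu'=0$ for $n\geq\min(a,b)$. Up to monomial factors, $X_i(z)^a$ and $X_j(w)^b$ are the twisted vertex operators of such vectors in the variables $z^r$ and $w^r$. The twisted commutator formula (see \cite[Section 2]{PS1}) now gives \eqref{local}.

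Let $\phi$ be a linear form on one weight space of $M$. A \emph{type} $\lambda$ is an $l$-tuple of partitions whose sizes are the coefficients of $\alpha_1,\dots,\alpha_l$ in the finite part of that weight. List its parts as $a_1,\dots,a_n$, with colors $i_1\le\dots\le i_n$, decreasingly within each color. Set
\[
G_\lambda=\prod_{\substack{s<t\\ d_{i_si_t}>0}}\bigl(z_s^{d_{i_si_t}}-z_t^{d_{i_si_t}}\bigr)^{\min(a_s,a_t)}\cdot\phi\bigl(X_{i_1}(z_1)^{a_1}\cdots X_{i_n}(z_n)^{a_n}\cdot1\bigr).
\]
By \eqref{local}, the order of the operators does not affect $G_\lambda$. Hence $G_\lambda$ is a polynomial in the variables $y_s=z_s^{d_{i_s}}$. It is symmetric in variables of equal color and equal part, and it vanishes if some $a_s>k$. For any order of the operators, the matrix coefficient lies in a field of iterated Laurent series, so it vanishes exactly when $G_\lambda$ does. In particular $\phi=0$ if all $G_\lambda$ vanish.

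Order the types lexicographically, and suppose that $G_\mu=0$ for all $\mu>\lambda$, where $\lambda$ has all parts at most $k$. Let $s<t$ have the same color. With the modes of the other colors fixed, the matrix coefficient is a specialization of a symmetric Laurent polynomial. Specialize only the groups of variables up to the $s$-th, and let $y$ be one of the remaining variables. The result vanishes at $y=y_s$, since this specialization belongs to a larger type. Differentiating that identity in $y_s$ and using symmetry shows that $a_s+1$ times the $y$-derivative also vanishes at $y=y_s$. As $a_s+1\neq0$ in $\FF$, the zero is double. Therefore $(y_s-y_t)^{2a_t}$ divides $G_\lambda$.

The quotient of $G_\lambda$ by all these factors is a polynomial $g$ with the same symmetry. Comparing degrees in the $z_s$, the weight space has $q$-degree
\[
\tfrac12\sum_{s,t}\ip{\alpha_{i_s}}{\alpha_{i_t}}\min(a_s,a_t)+\deg g .
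\]
So the step of the filtration belonging to $\lambda$ is bounded by the term of \eqref{BS} in which $n_{i,a}$ counts the parts of size $a$ and color $i$.
\end{proof}

\section{Translations and Schubert varieties}

In this section $\FF$ is algebraically closed. Let $\xi=e\sum_{\alpha\in\Phi_+}\alpha$ with $e\geq2$, so that $\ip{\xi}{\alpha^\vee}\geq4$ for all $\alpha\in\Phi_+$. Let $w\in\cW$ be the translation acting on real roots by $\eta\mapsto\eta+\ip{\xi}{\bar\eta}\delta$. The real roots that $w$ makes positive form the set
\[
\Psi=\{\alpha+nd_\alpha\delta:\alpha\in\Phi_+,\ n\geq-\ip{\xi}{\alpha^\vee}\}\ \cup\ \{-\alpha+nd_\alpha\delta:\alpha\in\Phi_+,\ n>\ip{\xi}{\alpha^\vee}\}.
\]
Let $\Psi_+$ be the first of these two sets. Let $\cN[\xi]\subset\cN_\FF$ be the subalgebra generated by the $x_\eta^{(j)}$ with $\eta\in\Psi_+$, and put $V[\xi]=\dot w^{-1}V_w$.

\begin{lem}\label{union}
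We have $V[\xi]=\cN[\xi]v$, and $W_\FF(\Lambda)$ is the increasing union of the $V[\xi]$. Its character does not depend on $\FF$. Every nonzero $U_\FF$-submodule of $V_\FF(\Lambda)$ meets $W_\FF(\Lambda)$ nontrivially.
\end{lem}

\begin{proof}
The roots in $\Psi\setminus\Psi_+$ are positive and $w$ fixes $\delta$, so the first two claims follow from the PBW basis. The third follows from (S1). The element $w$ is the $e$-th power of a fixed translation, and lengths add in this product. Each reduced word of that translation involves every simple reflection, since proper parabolic subgroups are finite. Hence the elements $w$ are cofinal in the Bruhat order. So every vector is moved into $V[\xi]$ by $\dot w^{-1}$ when $e$ is large, and $\dot w^{-1}$ preserves submodules.
\end{proof}

\begin{lem}\label{simple}
Let $m$ be the class of $1$ in $\cN_\FF/I_\Lambda$. For $1\le i\le l$, the map $\cN_\FF^{\alpha_i}m\to V_\FF(\Lambda)$ is injective.
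\end{lem}

\begin{proof}
The source is a quotient of $\FF\otimes\Gamma_c$ with $c=k-\ip{\Lambda}{\alpha_i^\vee}$. The image is the part of $W_\FF(\Lambda)$ with weights in $\Lambda+\ZZ\alpha_i+\ZZ\delta$. By Lemma \ref{union} it has the same character as over $\CC$. There it is the principal subspace of a standard $\widehat{\mathfrak{sl}}_2$-module, whose character counts exactly the monomials of Lemma \ref{rankone} (\cite{FS}, \cite{CLM}, \cite{CalLM1}).
\end{proof}

Put $Y=\dot w^{-1}X_w\subset\PP(V[\xi])$. It is stable under the torus and under the root subgroups $G_\eta$ with $\eta\in\Psi$. Its Bruhat cells $Y_\mu$ are indexed by the weights $\mu\in\cW\Lambda$ of $V[\xi]$. If $v_\mu$ is a vector of weight $\mu$, then acting on $[v_\mu]$ identifies $Y_\mu$ with the product, in any order, of the $G_\eta$ with $\eta$ in
\[
\Psi(\mu)=\{\eta\in\Psi:\ip{\mu}{\eta}<0\}.
\]
The cell $Y_\Lambda$ is open, and $\Psi(\Lambda)\subset\Psi_+$. Each cell of codimension one has the form $Y_{s_\gamma\Lambda}$, where
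\[
\gamma=\alpha-nd_\alpha\delta\in\Psi(\Lambda),\qquad \alpha\in\Phi_+,\quad 1\le n\le\ip{\xi}{\alpha^\vee}.
\]

\begin{lem}\label{divisors}
If $Y_{s_\gamma\Lambda}$ has codimension one, then one of the following holds:
\begin{enumerate}
\item[(a)] $n=1$, $\alpha\in\Phi_\Lambda$, and $\Psi(s_\gamma\Lambda)\subset\Psi_+$;
\item[(b)] $\alpha$ is simple, and every $\eta\in\Psi(s_\gamma\Lambda)\setminus\Psi_+$ has $\bar\eta=-\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The codimension equals $-\sum_{\eta\in E}\sgn\ip{\Lambda}{\eta}$, where $E$ is the finite set $\Psi\cap(-s_\gamma\Psi)$. The involution $\eta\mapsto\eta'=-s_\gamma\eta$ of $E$ fixes only $\gamma$, which contributes $1$. Since $\eta+\eta'$ is a positive multiple of $\gamma$, every other orbit contributes at least $0$. It contributes a positive amount if $\ip{\Lambda}{\eta}\le0$ and $\ip{\Lambda}{\eta'}\le0$. So no such pair $\eta\neq\eta'$ exists in $\Psi$.

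If $n=1$ and $\alpha\notin\Phi_\Lambda$, then $\eta=\alpha$ and $\eta'=\alpha-2d_\alpha\delta$ form such a pair. Suppose that $n\geq2$ and $\alpha$ is not simple. Choose a simple root $\beta\in\Phi$ with $c=\ip{\alpha}{\beta^\vee}>0$. Then $\beta'=-s_\alpha\beta$ is positive and $\beta^\vee+\beta'^\vee=c\alpha^\vee$. As $2\le cn\le\ip{\xi}{\beta^\vee+\beta'^\vee}$, we can write $cn=j+j'$ with $1\le j\le\ip{\xi}{\beta^\vee}$ and $1\le j'\le\ip{\xi}{\beta'^\vee}$. The negative roots $\eta=\beta-jd_\beta\delta$ and $\eta'=\beta'-j'd_\beta\delta$ again form such a pair. Hence either $n=1$ and $\alpha\in\Phi_\Lambda$, or $\alpha$ is simple.

Now let $\eta=-\beta+jd_\beta\delta\in\Psi(s_\gamma\Lambda)$ with $\beta\in\Phi_+$, so that $j>\ip{\xi}{\beta^\vee}$. Put $c=\ip{\alpha}{\beta^\vee}$. The root $s_\gamma\eta=-s_\alpha\beta+(j-cn)d_\beta\delta$ is negative, so $j\le cn$. This is impossible if $n=1$, since $c\le3$. It is also impossible if $\alpha$ is simple and $\beta\neq\alpha$, since then $c>0$ and $cn\le c\ip{\xi}{\alpha^\vee}=\ip{\xi}{\beta^\vee-s_\alpha\beta^\vee}<j$.
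\end{proof}

\section{The contravariant form}

Let $D_\mu$ be the Gram determinant of the contravariant form on $V_\ZZ(\Lambda)_\mu$. It is a positive integer, and in characteristic $p$ the module $V_\FF(\Lambda)$ is irreducible exactly when $p$ divides no $D_\mu$. We first compute these numbers and then decide when this happens. In finite type, the next lemma corresponds to a vanishing theorem of Cline, Parshall, Scott and van der Kallen (see \cite[II.4.13]{J}).

\begin{lem}\label{tor}
If $\lambda\neq\mu$ are dominant integral weights, then $\Tor_j^{U_\ZZ^-}(\ZZ,V_\ZZ(\lambda))_\mu=0$ for all $j$.
\end{lem}

\begin{proof}
In each weight the normalized bar complex is a finite complex of free abelian groups of finite rank. So we may work over an algebraically closed field $\FF$. For an integrable $U_\FF$-module $X$, put $\cH_j^\pm(X)=\Tor_j^{U_\FF^\pm}(\FF,X)_0$. We claim that
\begin{equation}\label{demazure}
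\cH_j^+(X\otimes V_\FF(\lambda))\cong\Tor_j^{U_\FF^+}(\FF,X)_{-\lambda}.
\end{equation}
Since $\Tor$ commutes with direct limits, it suffices to show that $\cH^+_\bullet(X\otimes T)=0$ for each quotient $T=V_{s_iw}/V_w$ of Demazure submodules of $V_\FF(\lambda)$ with $s_iw>w$.

The algebra $U_\FF^+$ is the smash product of the subalgebra $A$ belonging to the positive roots other than $\alpha_i$ and the divided power algebra $\FF\langle e_i\rangle$. Under the adjoint action, $A$ is a rational $L_i$-module. So each term of the bar complex of $A$ with coefficients in $X\otimes T$ has the form $E\otimes T$, with $E$ a rational $L_i$-module. For finite-dimensional $E$, the space $\Tor_\bullet^{\FF\langle e_i\rangle}(\FF,E\otimes T)_0$ is dual to $H^\bullet(B_i,E^*\otimes T^*)$. This vanishes by the tensor identity, because $R^\bullet\ind_{B_i}^{L_i}T^*=0$ by (S3). Passing to the limit over $E$ and applying the Hochschild-Serre spectral sequence gives \eqref{demazure}.

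Let $X_{\lambda,\mu}$ be the tensor product of $V_\FF(\lambda)$ with the twist of $V_\FF(\mu)$ by the Chevalley involution. By \eqref{demazure} and its twist,
\[
\cH_j^+(X_{\lambda,\mu})\cong\Tor_j^{U_\FF^-}(\FF,V_\FF(\mu))_\lambda,\qquad
\cH_j^-(X_{\lambda,\mu})\cong\Tor_j^{U_\FF^-}(\FF,V_\FF(\lambda))_\mu .
\]
If $\lambda-\mu$ is fixed and $\lambda,\mu$ are sufficiently dominant, both spaces vanish for $j>0$, because the Weyl modules agree with Verma modules in all the weights involved. Every integrable module is a quotient of a direct sum of such $X_{\lambda,\mu}$ \cite[23.3, 31.2]{Lu}. It therefore has a resolution that is acyclic for both $\cH^+$ and $\cH^-$. Moreover $\cH_0^+=\cH_0^-$, since the coinvariants of a rational $L_i$-module under either Borel subgroup are its coinvariants under $L_i$.

Hence $\cH_j^+\cong\cH_j^-$, and the two displayed spaces are isomorphic for all dominant $\lambda,\mu$. The first vanishes unless $\lambda\le\mu$, and the second vanishes unless $\mu\le\lambda$.
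\end{proof}

\begin{lem}\label{verma}
Let $\mathcal P$ be Kostant's partition function. On the weight $\lambda-\beta$ space of the Verma module $M_\ZZ(\lambda)\cong U_\ZZ^-$, the Gram determinant is $\prod_{\beta'>0}\tau_{\beta'}(\lambda)^{\mathcal P(\beta-\beta')}$. Here
\[
\tau_{a\gamma}(\lambda)=\frac{\ip{\lambda+\rho}{\gamma^\vee}-a}{a},\qquad
\tau_{a\delta}(\lambda)=\prod_{m\mid a}b_m\ip{\lambda+\rho}{\delta}^{l_m}
\]
for positive real roots $\gamma$ and $a\geq1$, and $\tau_{\beta'}=1$ otherwise.
\end{lem}

\begin{proof}
Up to a constant factor this is the Kac-Kazhdan formula \cite{KK}, so it suffices to compare top-degree terms in $\lambda$. The pairing of PBW monomials of degrees $a$ and $b$ has degree at most $\min(a,b)$ in $\lambda$. For $a=b$, its part of degree $a$ is the pairing induced on the symmetric algebra by the pairing of root vectors. So we may compute in the symmetric algebra.

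There $x_{-\gamma}^{(n)}$ has norm $\prod_{a\le n}\ip{\lambda}{\gamma^\vee}/a$, and $\mathcal P(\beta-a\gamma)$ monomials have $n\geq a$. This accounts for the real factors. On the imaginary part, compare our form with the Hall form. The Hall form is unimodular on the integral basis, and $h_i(-n)$ has norm $n$ for it. By \eqref{heis}, the two forms differ by an algebra endomorphism that acts on the generators of weight $-m\delta$ by $\ip{\lambda}{\delta}$ times a Cartan matrix of size $l_m$ and determinant $b_m$. In weight $-\beta$ this contributes $b_m\ip{\lambda}{\delta}^{l_m}$ to the power $\sum_{n\geq1}\mathcal P(\beta-mn\delta)$.
\end{proof}

Put $x=\Lambda+\rho$ and $A_y=\sum_{w\in\cW}\epsilon(w)e^{wy}$, where $\epsilon$ is the sign character.

\begin{prop}\label{sum}
With $\gamma$ running over the positive real roots,
\[
A_\rho\sum_\mu\log D_\mu\,e^\mu=-\sum_{\gamma}\ \sum_{0<a<\ip{x}{\gamma^\vee}}\log a\cdot A_{x-a\gamma}+\sum_{m,n\geq1}\log(b_m\kappa^{l_m})\,A_{x-mn\delta}.
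\]
\end{prop}

\begin{proof}
The $D_\mu$ are $\cW$-invariant. So the left side is $\sum c_\mu A_{\mu+\rho}$, summed over dominant $\mu<\Lambda$, where $c_\mu$ is its coefficient of $e^{\mu+\rho}$.

Let $\mu$ be any integral weight. Let $X$ be a $U_\ZZ$-module with finitely generated weight spaces and weights bounded above. Assume that the Casimir operator acts on $\QQ\otimes X$ by a scalar other than $|\mu+\rho|^2-|\rho|^2$. The weight $\mu$ parts of $\Tor_\bullet^{U_\ZZ^-}(\ZZ,X)$ and $\Ext^\bullet_{U_\ZZ^+}(\ZZ,X)$ are computed by bounded bar and cobar complexes of finitely generated groups. They vanish over $\QQ$ by the usual Casimir argument \cite{GL}, so they are finite. Let $\chi_-(X)$ and $\chi_+(X)$ be the alternating sums of the logarithms of their orders, and put $\theta=\chi_--\chi_+$.

If $X$ is torsion, counting the terms of the complexes shows that $\chi_-(X)$ and $\chi_+(X)$ both equal the coefficient of $e^{\mu+\rho}$ in $A_\rho\sum_\eta\log|X_\eta|e^\eta$. This has two consequences.

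First, $\theta$ is additive and vanishes on torsion modules, so $\theta(X)$ depends only on $\QQ\otimes X$. It also vanishes when $X$ has no weight $\geq\mu$. By the local composition series of \cite[Lemma 9.6]{K}, $\theta(X)$ is a linear function of the character of $X$.

Second, let $X$ be free over $\ZZ$ with a nondegenerate contravariant form, and suppose that $\chi_-(X)=0$. Let $X^\vee\supset X$ be its contravariant dual. The cobar complex of $X^\vee$ is the $\ZZ$-dual of the bar complex of $X$, so $\chi_+(X^\vee)=-\chi_-(X)=0$. Hence
\begin{equation}\label{theta}
\theta(X)=\chi_+(X^\vee/X)=\text{the coefficient of $e^{\mu+\rho}$ in }A_\rho\sum_\eta\log|X_\eta^\vee/X_\eta|\,e^\eta .
\end{equation}

For a Verma module satisfying the Casimir condition we have $\chi_-=0$. If $\lambda>\mu$ and the form is nondegenerate in the weights $\geq\mu$, which are the only weights involved, then \eqref{theta} and Lemma \ref{verma} give
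\begin{equation}\label{thetaM}
\theta(M_\ZZ(\lambda))=\log|\tau_{\lambda-\mu}(\lambda)|.
\end{equation}
The nondegeneracy assumption can be dropped. Indeed, fix $\lambda-\mu$ and let $\lambda$ vary. The cobar complex has fixed terms, and its differentials are polynomial in $\lambda$. Its determinant is a rational function of $\lambda$, regular wherever the complex is exact over $\QQ$. With a suitable convention, its absolute value at such integral points is $e^{\theta}$. Its square agrees with $\tau_{\lambda-\mu}^2$ on a Zariski dense set, hence everywhere.

Now let $\mu<\Lambda$ be dominant, so that $|\mu+\rho|^2<|x|^2$. Lemma \ref{tor}, \eqref{theta}, the Weyl-Kac formula and \eqref{thetaM} give
\[
c_\mu=\theta(V_\ZZ(\Lambda))=\sum_{w\in\cW}\epsilon(w)\log|\tau_{wx-\mu-\rho}(wx-\rho)| .
\]
The difference $wx-\mu-\rho$ can be a multiple of $\delta$ only if $w=1$. These terms give the last sum in the proposition. The other nonzero terms have $wx-\mu-\rho=a\,w\gamma$ with $w\gamma$ a positive real root. As $\mu$ and $w$ vary, they correspond bijectively to the pairs $(\gamma,a)$ for which $x-a\gamma$ is regular and $0<a<b$, where $b=\ip{x}{\gamma^\vee}-a$. Such a pair contributes $\log(b/a)A_{x-a\gamma}$. Since $A_{x-b\gamma}=-A_{x-a\gamma}$, these contributions add up to the first sum.
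\end{proof}

Let $\mathcal F$ be the complex vector space with basis $\one_y$ for $y\in P/\kappa Q$, and put $[y]=\sum_{w\in\cW_\Phi}\epsilon(w)\one_{wy}$. From now on $x$ also denotes the finite part of $\Lambda+\rho$. For $u\in\ZZ/\kappa$ and a prime $p$, define Dirichlet series with coefficients in $\mathcal F$ by
\begin{align*}
\cY_u(s)&=\sum_{\alpha\in\Phi}\ \sum_{\substack{a,b\geq1\\ ua+b\equiv\ip{x}{\alpha^\vee}\ (\kappa)}}\frac{[x-ua\alpha]}{(d_\alpha ab)^{s}},\\
\cZ_p(s)&=-\sum_{j\geq1}p^{-js}\,\cY_{p^j}(s)+[x]\sum_{m,n\geq1}\frac{\ord_p(b_m\kappa^{l_m})}{(\kappa mn)^{s}} .
\end{align*}
Both converge for $s>1$.

\begin{cor}\label{criterion}
In characteristic $p$, the module $V_\FF(\Lambda)$ is irreducible if and only if $\cZ_p=0$.
\end{cor}

\begin{proof}
Proposition \ref{sum} remains true with $\ord_p$ in place of $\log$. A weight of level $\kappa$ is determined by its finite part and its norm, and $\cW$ acts on finite parts through $\cW_\Phi\ltimes\kappa Q$. So a combination of $A_y$ of equal norm vanishes exactly when the same combination of the $[y]$ does. Finally, $|x|^2-|x-a\gamma|^2=2d_\gamma ab$ when $a+b=\ip{x}{\gamma^\vee}$, and $|x|^2-|x-n\delta|^2=2\kappa n$.
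\end{proof}

Let $\zeta=e^{2\pi i/\kappa}$. For $u\in(\ZZ/\kappa)^\times$ put
\[
\Pi(u)=\prod_{\gamma\in\Delta}(1-\zeta^{u\hgt\gamma})>0,\qquad \cD=\frac{\kappa^N\det C}{\Pi(1)} .
\]
The number of roots of height $j>0$ is $\#\{i:m_i\geq j\}$, and $m\mapsto h-m$ permutes the exponents. Hence, for $0<j<\kappa$,
\begin{equation}\label{cj}
c_j:=N-\#\{\gamma\in\Delta:\hgt\gamma\equiv j\ (\kappa)\}=\#\{i:m_i<j<m_i+k\}.
\end{equation}
Since $\prod_{0<j<\kappa}|1-\zeta^j|=\kappa$, we get $\cD=\det C\prod_j|1-\zeta^j|^{c_j}$, which is \eqref{Dintro}. Let
\[
H=\{u\in(\ZZ/\kappa)^\times:\Pi(u)=\Pi(1)\}.
\]
This is the stabilizer of $\cD$ in the Galois group of $\QQ(\zeta)$. We fix an embedding $\QQ(\zeta)\subset\overline\QQ_p$; nothing below depends on the choice. For a finite root system $\Sigma$, write $\rho_\Sigma$, $P_\Sigma$ and $\cW_\Sigma$ for its Weyl vector, weight lattice and Weyl group.

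\begin{lem}\label{galois}
We have $\Pi(u)\geq\Pi(1)$ for every unit $u$. If $u\in H$, then:
\begin{enumerate}
\item[(a)] $c_{uj}=c_j$ for all $j$, with indices read modulo $\kappa$;
\item[(b)] for $\Sigma=\Delta$ or $\Phi^\vee$, and every character $t$ of $\ZZ\Sigma$ with $t^\kappa=1$,
\[
\prod_{\beta\in\Sigma}|1-t(\beta)^u|=\prod_{\beta\in\Sigma}|1-t(\beta)|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The weight $u\rho_\Delta$ is regular for $\cW_\Delta\ltimes\kappa\ZZ\Delta$. So it is conjugate to $\lambda+\rho_\Delta$, where $\lambda$ is the finite part of an untwisted dominant weight of level $k$. Then $\Pi(u)/\Pi(1)$ is the square of the quantum dimension of $\lambda$. By Fuchs \cite{F}, quantum dimensions are at least $1$, and for $\g\neq E_8$ simply laced they equal $1$ only for $\lambda=k\omega$ with $\omega$ zero or minuscule. For such $\omega$ we have $\rho_\Delta-h\omega\in\cW_\Delta\rho_\Delta$. So $u\in H$ implies
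\begin{equation}\label{urho}
u\rho_\Sigma\in w\rho_\Sigma+\kappa P_\Sigma\quad\text{for some }w\in\cW_\Sigma
\end{equation}
with $\Sigma=\Delta$, and (a) follows.

The simple roots are the only roots of height $\equiv1\pmod\kappa$, so this $w$ is unique. It therefore commutes with $\nu$. The Weyl vector of $\Phi^\vee$ is $\rho_\Delta$, and its weight lattice and Weyl group are the $\nu$-fixed parts of $P_\Delta$ and $\cW_\Delta$. Thus \eqref{urho} also holds for $\Sigma=\Phi^\vee$.

Extend $t$ to a unitary character of $P_\Sigma$. By the denominator formula, the left side of (b) is $|\sum_{w'}\epsilon(w')t(w'u\rho_\Sigma)|^2$. For $\omega\in P_\Sigma$, the value $t(\kappa w'\omega)$ does not depend on $w'$. So \eqref{urho} gives (b).
\end{proof}

\begin{lem}\label{necessary}
If $\cZ_p=0$, then $\ord_p\cD=0$. If in addition $p\nmid\kappa$, then $p\in H$.
\end{lem}

\begin{proof}
Consider the linear form $\one_y\mapsto\exp(2\pi i\ip{y}{\rho_{\Phi^\vee}}/\kappa)$ on $\mathcal F$. It sends $[x]$ to $\prod_{\alpha\in\Phi_+}2i\sin(\pi\ip{x}{\alpha^\vee}/\kappa)\neq0$. Let $S$ be its multiple with $S[x]=1$. For $d\in\{1,r\}$ put
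\[
F_d(a,b)=\sum_{\substack{d_\alpha=d\\ a+b\equiv\ip{x}{\alpha^\vee}\ (\kappa)}}S[x-a\alpha],\qquad g_d(a)=\sum_{d_\alpha=d}\zeta^{a\hgt\alpha}.
\]
Reflection in $\alpha$ gives $F_d(a,b)=-F_d(b,a)$. Since $\cW_\Phi$ permutes the roots of each length, $\sum_{b\bmod\kappa}F_d(a,b)=g_d(a)$. Also
\[
\sum_d\frac{g_d(a)}d=\frac1r\sum_{\gamma\in\Delta}\zeta^{a\hgt\gamma},\qquad S\cY_u(s)=\sum_{d}\sum_{a,b\geq1}\frac{F_d(ua,b)}{(dab)^{s}} .
\]

As $s\to1$, the function $(s-1)^2S\cY_u(s)$ tends to the mean value of $\sum_dF_d(ua,b)/d$. This mean is $\#\{\gamma\in\Delta:\kappa\mid u\hgt\gamma\}/(r\kappa)$. The sum of $p^{-j}$ over the $j\geq1$ with $\kappa\mid p^j\hgt\gamma$ is $1/(p^{e-1}(p-1))$ if $\zeta^{\hgt\gamma}$ has order $p^e$, and is $0$ if its order is not a power of $p$. In both cases it equals $\ord_p(1-\zeta^{\hgt\gamma})$. Together with \eqref{lb}, this gives
\[
\lim_{s\to1}(s-1)^2S\cZ_p(s)=\frac{\ord_p\cD}{r\kappa},
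\]
which proves the first claim.

Now suppose that $\ord_p\cD=0$ and $p\nmid\kappa$. Then $p\nmid\det C$, so the last sum in $\cZ_p$ vanishes. For a unit $u$, the function $F_d(ua,b)-(g_d(ua)-g_d(b))/\kappa$ has mean zero in each variable, so its Dirichlet series is regular at $s=1$. Using $\sum_nz^n/n=-\log(1-z)$, we find that $(s-1)S\cY_u(s)$ tends to $\log(\Pi(1)/\Pi(u))/(r\kappa)$. Therefore
\[
\lim_{s\to1}(s-1)S\cZ_p(s)=\frac1{r\kappa}\sum_{j\geq1}p^{-j}\log\frac{\Pi(p^j)}{\Pi(1)} .
\]
All terms are nonnegative by Lemma \ref{galois}. So $\cZ_p=0$ forces $\Pi(p)=\Pi(1)$.
\end{proof}

For the converse, let $\varepsilon=e^{2\pi i/(r\kappa)}$ and $\Omega=(\ZZ/r\kappa)^2$. Call $\mathbf v\in\Omega$ \emph{primitive} if it lies in $\ell\Omega$ for no prime $\ell\mid r\kappa$. For $g:\Omega\to\mathcal F$ put
\[
\cJ(g)=\frac1{r\kappa}\sum_{a,b\geq1}(ab)^{-s}\sum_{c\bmod r\kappa}\varepsilon^{-bc}g(a,c).
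\]

\begin{lem}\label{distribution}
Suppose that $\sum_{e\in(\ZZ/r\kappa)^\times}g(e\mathbf v)=0$ for all $\mathbf v$, and that $\sum_{n\geq1}g(n\mathbf v)/n=0$ for all primitive $\mathbf v$. Then $\cJ(g)=0$.
\end{lem}

\begin{proof}
Decomposing $g$ under the units, we may assume that $g(e\mathbf v)=\psi(e)g(\mathbf v)$ for a nontrivial Dirichlet character $\psi$ modulo $r\kappa$. Let $g'(\mathbf v)=\sum g(n\mathbf v)/n$, summed over the $n$ whose prime factors all divide $r\kappa$. The second hypothesis says that $L(1,\psi)g'(\mathbf v)=0$ for primitive $\mathbf v$. Since $L(1,\psi)\neq0$, the function $g'$ is a sum of functions supported on the subgroups $\ell\Omega$.

Put $(S_\ell f)(\mathbf v)=f(\ell\mathbf v)$, so that $g=\prod_{\ell\mid r\kappa}(1-S_\ell/\ell)g'$. For $\ell'\neq\ell$, the operator $S_{\ell'}$ preserves the space of functions supported on $\ell\Omega$. It therefore suffices to prove $\cJ(S_\ell f)=\ell\cJ(f)$ for such a function $f$. The sum $\sum_c\varepsilon^{-bc}f(\ell a,\ell c)$ vanishes unless $b=\ell b'$, and then it equals $\ell\sum_c\varepsilon^{-b'c}f(\ell a,c)$. Since $ab=(\ell a)b'$, the identity follows.
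\end{proof}

\begin{lem}\label{sufficient}
If $u\in H$, then $\cY_u=0$.
\end{lem}

\begin{proof}
Represent $u$ by an integer prime to $r\kappa$. For $\mathbf v=(a,c)\in\ZZ^2$, let $\Phi_c=\Phi$ if $r\mid c$, and $\Phi_c=r\Phi^\vee$ otherwise. For $\lambda\in\ZZ\Phi_c$ define an operator on $\mathcal F$ by
\[
T_{\mathbf v}(\lambda)\one_y=\varepsilon^{c\ip{y-a\lambda/2}{\lambda}}\one_{y-a\lambda}.
\]
It is well defined and depends only on $\mathbf v$ modulo $r\kappa$. The map $\lambda\mapsto T_{\mathbf v}(\lambda)$ is a $\cW_\Phi$-equivariant homomorphism, and $T_{n\mathbf v}(\lambda)=T_{\mathbf v}(n\lambda)$ whenever both sides are defined. Put
\[
\Theta(\mathbf v)=\sum_{\alpha\in\Phi\cap\Phi_c}\frac r{d_\alpha}\,T_{\mathbf v}(\alpha)[x].
\]
Summing over $c$ gives
\[
\frac1{r\kappa}\sum_{c\bmod r\kappa}\varepsilon^{-bc}\Theta(a,c)=\sum_{\alpha}[x-a\alpha],
\]
where $\alpha$ runs over the roots with $d_\alpha\mid b$ and $a+b/d_\alpha\equiv\ip{x}{\alpha^\vee}\pmod\kappa$. So $\cJ$ sends the function $\Theta(ua,c)$ to $\cY_u$. It sends $\Theta(a,u^{-1}c)$ to $-\cY_u$, because $[x-a\alpha]=-[x-ub\alpha]$ when $a+ub\equiv\ip{x}{\alpha^\vee}$. Thus $2\cY_u=\cJ(g)$, where
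\[
g(a,c)=\Theta(u\mathbf v)-\Theta(\mathbf v),\qquad \mathbf v=(a,u^{-1}c).
\]
The first hypothesis of Lemma \ref{distribution} is clear. It remains to show that, for primitive $\mathbf v$, the series $\sum_n\Theta(n\mathbf v)/n$ converges and is unchanged when $\mathbf v$ is replaced by $u\mathbf v$.

Lift $\mathbf v$ to a coprime pair $(a,c)$. Let $\beta\in\Phi_c$ be a positive multiple of $\alpha\in\Phi$. Then
\[
T_{\mathbf v}(n\beta)\one_y=\zeta^{nc'(\ip{y}{\alpha^\vee}-na')}\one_{y-na'\alpha},
\]
where $(a',c')=(a,c)$ if $\alpha$ is long. If $\alpha$ is short, then $(a',c')$ is $(a,c/r)$ when $r\mid c$ and $(ra,c)$ otherwise. In each case $a'$ and $c'$ are coprime, and $T_{\mathbf v}(\beta)^\kappa=1$.

We claim that a vector $\sum\phi(y)\one_y$ fixed by $T_{\mathbf v}(\beta)$ is fixed by $s_\alpha$. Let $\phi(y)\neq0$. Taking $n=\kappa/\gcd(a',\kappa)$ shows that $\gcd(a',\kappa)$ divides $\ip{y}{\alpha^\vee}$. We may then choose $n$ with $na'\equiv\ip{y}{\alpha^\vee}\pmod\kappa$, and this gives $\phi(s_\alpha y)=\phi(y)$. The claim follows.

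Write $[x]=\sum_t\phi_t$, where $T_{\mathbf v}$ acts on $\phi_t$ by the character $t$ of $\ZZ\Phi_c$; here $t^\kappa=1$. Suppose that $t(\beta)=1$ for some $\beta\in\Phi_c$. Then $s_\beta$ fixes $t$, so $s_\beta\phi_t=-\phi_t$, and the claim gives $\phi_t=0$. Therefore the series converges, and
\[
\sum_{n\geq1}\frac{\Theta(n\mathbf v)}n=-\sum_t\log\pi(t)\,\phi_t,\qquad
\pi(t)=\begin{cases}\prod_{\alpha\in\Phi}|1-t(\alpha)|^{r/d_\alpha}&\text{if }r\mid c,\\[2pt] \prod_{\alpha\in\Phi}|1-t(r\alpha^\vee)|&\text{if }r\nmid c.\end{cases}
\]
In the second case, the short roots contribute only when $r\mid n$. Replacing $\mathbf v$ by $u\mathbf v$ replaces $\pi(t)$ by $\pi(t^u)$. The first product is a product over $\Delta$, and the second is a product over $\Phi^\vee$. So $\pi(t^u)=\pi(t)$ by Lemma \ref{galois}(b).
\end{proof}

\section{The Main Results}

\begin{thm}\label{thmA}
For every commutative ring $\KK$ and every dominant integral weight $\Lambda$ of positive level,
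\[
\Ker f_\Lambda=I_\Lambda .
\]
Moreover, $W_\KK(\Lambda)=\KK\otimes W_\ZZ(\Lambda)$ is a free $\KK$-module and a direct summand of the $\KK$-module $V_\KK(\Lambda)$.
\end{thm}

\begin{proof}
The weight spaces of $\cN/I_\Lambda$ are finitely generated. A homomorphism from a finitely generated abelian group to a lattice is split injective if it is injective modulo every prime. So it suffices to show that $M=\cN_\FF/I_\Lambda\to V_\FF(\Lambda)$ is injective for algebraically closed $\FF$.

We use the notation of Section 4. Let $\phi$ be a homogeneous linear form on $\cN[\xi]m$. Since $M$ is the union of these spaces, it suffices to show that $\phi$ factors through $V[\xi]$.

Complete $\cN[\xi]$ with respect to the height of the finite part of the weight. Let $G$ be the group generated there by the elements $\exp(cx_\eta)=\sum_jc^jx_\eta^{(j)}$ with $c\in\FF$ and $\eta\in\Psi_+$. It acts on $Y$ and on the completion of $\cN[\xi]m$. If $\eta\in\Psi_+\setminus\Psi(\Lambda)$, then either $\eta$ is positive, or $\eta=\alpha-d_\alpha\delta$ with $\ip{\Lambda}{\alpha^\vee}=k$. So $\exp(cx_\eta)$ fixes $m$, by \eqref{I1} and \eqref{I3}. By the commutator formula, every $g\in G$ is an ordered product over $\Psi(\Lambda)$ times a product of such elements. Hence the rule
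\[
\sigma(gv)=\phi(gm)\qquad(g\in G)
\]
defines a regular section $\sigma$ of $\mathcal O(1)$ on the open cell $Y_\Lambda$.

Let $D=Y_{s_\gamma\Lambda}$ be a cell of codimension one. We construct an irreducible variety $Z$ and a morphism $\iota:Z\to Y$, whose image contains $[v]$, such that:
\begin{enumerate}
\item[(i)] every point of $D$ lies in $g\iota(Z)$ for some $g\in G$;
\item[(ii)] for every $g\in G$, the pullback of $\sigma$ along $g\iota$ extends to a regular section on $Z$.
\end{enumerate}

Suppose first that case (a) of Lemma \ref{divisors} holds, and put $j_0=k-\ip{\Lambda}{\alpha^\vee}$. Take $Z=\PP^1$ and $\iota(c)=[\sum_{j\le j_0}c^jx_\gamma^{(j)}v]$. Then $\iota(\infty)=[v_{s_\gamma\Lambda}]$ and $\iota^*\mathcal O(1)=\mathcal O(j_0)$. The lemma gives (i). By \eqref{I3}, the polynomial $\phi(g\exp(cx_\gamma)m)$ has degree at most $j_0$ in $c$, which gives (ii).

Suppose next that case (b) holds, with $\alpha=\alpha_i$. Let $V'\subset V[\xi]$ be the sum of the weight spaces with weights in $\Lambda+\ZZ\alpha_i+\ZZ\delta$. Let $Z=Y\cap\PP(V')$, with its reduced structure, and let $\iota$ be the inclusion. Then $Z$ contains $[v_{s_\gamma\Lambda}]$ and is stable under the $G_\eta$ with $\eta\in\Psi$ and $\bar\eta=-\alpha_i$. Placing these factors last in the parametrization of $D$ gives (i).

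The projection $V[\xi]\to V'$ is, projectively, the limit of a one-parameter subgroup of the torus. So it maps the open subset of $Y$ on which it is defined onto $Z$. It maps $Y_\Lambda$ onto $G'[v]$, where $G'\subset G$ is generated by the root subgroups with $\bar\eta=\alpha_i$. Hence $Z$ is irreducible and $G'[v]$ is dense in it. By Lemma \ref{simple}, for each $g\in G$ there is a linear form on $V'$ that takes the value $\phi(gg'm)$ on $g'v$ for all $g'\in G'$. This gives (ii).

Suppose that $\sigma$ had a pole along $D$. Since $Y$ is normal, $\sigma^{-1}$ would be regular and zero at a general point $y\in D$. By (i) we can write $y=g\iota(z)$. By (ii), the pullbacks of $\sigma$ and $\sigma^{-1}$ are both regular at $z$. Their product is $1$, but the second vanishes at $z$, which is a contradiction.

So $\sigma$ has no poles, and by (S2) it is given by some $\psi\in V[\xi]^*$. Take $g=\prod_{\eta\in\Psi(\Lambda)}\exp(c_\eta x_\eta)$ in the identity $\psi(gv)=\phi(gm)$, and compare coefficients of the monomials in the $c_\eta$. This gives $\phi(am)=\psi(av)$ for all $a\in\cN[\xi]$, as required.
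\end{proof}

\begin{thm}\label{thmB}
The natural map $U(\on_\KK)/J_\Lambda\to W_\KK(\Lambda)$ is an isomorphism if and only if $r\,(k+1)!$ is invertible in $\KK$. Over a field in which $r\,(k+1)!=0$, it is not injective.
\end{thm}

\begin{proof}
By Theorem \ref{thmA}, the map is obtained by base change from a map over $\ZZ$. In each weight, that map goes from a finitely generated abelian group to a lattice. So it suffices to treat fields $\FF$ of characteristic $p>0$.

Suppose that $p\nmid r(k+1)!$. The map is surjective by Corollary \ref{stable}. For $\Lambda=k\Lambda_0$, the target has character $\chi_k$ by Theorem \ref{thmA} and \eqref{BS}. So Proposition \ref{upper} shows that the map is bijective.

For general $\Lambda$, it follows that $U(\on_\FF)/J_\Lambda$ is the quotient of $W_\FF(k\Lambda_0)$ by the $\on_\FF$-submodule generated by the vectors $x_\alpha(-1)^{k+1-\ip{\Lambda}{\alpha^\vee}}v$ with $\alpha\in\Phi_\Lambda$. By Corollary \ref{stable}, this is an $\cN_\FF$-submodule. Since $x_\alpha(-1)^{(j)}v=0$ for $j>k$, it is the $\cN_\FF$-submodule generated by applying the elements \eqref{I3} to $v$. The quotient is therefore $\cN_\FF/I_\Lambda=W_\FF(\Lambda)$.

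Suppose now that $p\mid r(k+1)!$. In each of three cases we give an algebra homomorphism from $U(\on_\FF)$ that kills $J_\Lambda$, and an element that kills $v$ but has nonzero image. Root vectors that are not mentioned are sent to zero.

If $p\le k$, send $x_{\alpha_1}(-2)$ to $y\in\FF[y]/(y^{k+1})$, and take the element $x_{\alpha_1}(-2)^p$.

If $p=k+1$, send $x_{\alpha_1}(-2)$ and $x_{\alpha_1}(-3)$ to $y$ and $z$ in $\FF[y,z]/(y^p,z^p)$. Take the element $k!\,R_p(\alpha_1|2p+1)$. It is an integral combination of ordinary monomials, and its image is $y^kz$.

If $p=r=3$, let $\beta=3\alpha_1+\alpha_2$. Its only decomposition into two positive roots is $\alpha_1+(2\alpha_1+\alpha_2)$, and the corresponding structure constants are divisible by $3$. Send $x_\beta(-2)$ to $y\in\FF[y]$, and take the element $x_\beta(-2)^3$.
\end{proof}

\begin{thm}\label{thmC}
Let $\FF$ be a field of characteristic $p>0$, and let $\Lambda$ be any dominant integral weight of level $k\geq1$. The following are equivalent:
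\begin{enumerate}
\item $\Ker\bar f_\Lambda=I_\Lambda$;
\item $V_\FF(\Lambda)$ is irreducible;
\item the number $\cD$ of \eqref{Dintro} lies in $\ZZ_p^\times$;
\item $p$ satisfies
\[
\begin{cases}
p\nmid\det C&\text{if }k=1,\\
p\nmid 2N&\text{if }k=2\text{ and }\g=D_N,\\
p\equiv\pm1\pmod5&\text{if }k=3\text{ and }\g=E_6,\\
p\equiv\pm1\pmod{k+h}&\text{in all other cases.}
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may take $\FF$ algebraically closed. By Theorem \ref{thmA}, (1) says that $W_\FF(\Lambda)$ meets the radical trivially. By Lemma \ref{union} this is equivalent to (2).

Let $k=1$, so that $\cD=\det C$. Every level one module is a twist of the basic module by a diagram automorphism, up to a shift of degree. By \cite{BrK}, the basic module stays irreducible exactly when $p\nmid\det C$. So we may assume that $k\geq2$.

Suppose that $p\nmid\kappa$. Then $\ord_p\cD=\ord_p\det C$, and $\cD\in\QQ_p$ exactly when $\cD$ is fixed by $\zeta\mapsto\zeta^p$. So (3) says that $p\nmid\det C$ and $p\in H$. By Corollary \ref{criterion} and Lemma \ref{necessary}, (2) implies (3). Conversely, assume (3). Then every $\cY_{p^j}$ vanishes by Lemma \ref{sufficient}, and the last sum in $\cZ_p$ vanishes by \eqref{lb}. So (2) holds.

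No prime dividing $\kappa$ satisfies (4). It remains to compute $H$, and to show that (2) and (3) fail when $p\mid\kappa$. By Lemma \ref{necessary}, both fail if $\ord_p\cD>0$. This happens whenever $c_j>0$ for some $j$ such that $\zeta^j$ has order $p$. We also use that $c_u=c_1=0$ for $u\in H$, by Lemma \ref{galois}(a).

The largest gap between consecutive exponents is $1$, $2$, $3$ in types $A$, $D$, $E_6$. If $k$ exceeds this gap, then \eqref{cj} gives $c_j>0$ for $2\le j\le\kappa-2$. So $H=\{\pm1\}$, and $\ord_p\cD>0$ for every $p\mid\kappa$. A prime $p\equiv\pm1\pmod\kappa$ exceeds $h\geq\det C$, so it does not divide $\det C$. Three cases remain.

If $\g=D_N$ and $k=2$, then $\kappa=2N$, and the numbers $m_i+1$ are $2,4,\dots,2N-2$ and $N$. So $\cD=8N$, which settles this case.

If $\g=E_6$ and $k=3$, then $\kappa=15$. The residues $j$, listed with multiplicity $c_j$, are $\pm2,\pm3,\pm5,\pm6,\pm6,\pm7$. So $\ord_p\cD>0$ for $p=3$ and $p=5$. The list is stable under multiplication by $4$, so $H=\{\pm1,\pm4\}$. These are the units congruent to $\pm1$ modulo $5$.

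If $\g=E_6$ and $k=2$, then $\kappa=14$ and the list is $\pm2,\pm5,\pm6$. So $H$ is a proper subgroup of $(\ZZ/14)^\times$, whence $H=\{\pm1\}$. Also $\ord_7\cD>0$. Finally let $p=2$. Condition (3) fails because $2$ is inert in $\QQ(\cD)=\QQ(\cos(2\pi/7))$. The weights of level two are $2\Lambda_0$, $\Lambda_1$ and $\Lambda_4$, modulo $\delta$. Consider, respectively, the Levi subalgebras on the nodes $\{0\}$, $\{0,1,2,3\}$ and $\{2,3,4\}$. They generate from $v$ the Weyl modules of dimensions $3$, $27$ and $7$ for $A_1$, $C_4$ and $B_3$. Each is a sum of full weight spaces of $V_\FF(\Lambda)$, and each is reducible in characteristic $2$. So some $D_\mu$ is even, and (2) fails.
\end{proof}

Combining Theorems \ref{thmA} and \ref{thmC} with \eqref{BS}, we obtain:

\begin{cor}
Over every field, the normalized character of $W_\FF(k\Lambda_0)$ is $\chi_k$. In characteristic $p$, the principal subspace of $L_\FF(k\Lambda_0)$ has normalized character $\chi_k$ if and only if $p$ satisfies condition (4) of Theorem \ref{thmC}.
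\end{cor}

Finally, we specialize Theorems \ref{thmB} and \ref{thmC} to the modules studied in \cite{PS1}.

\begin{cor}
In types $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$ and $E_6^{(2)}$, the presentation of Penn and Sadowski holds for $V_\KK(\Lambda_0)$ if and only if $2$ is invertible in $\KK$. It holds for the irreducible basic module in characteristic $p$ if and only if $p\nmid2l$, $p\neq2$ and $p>3$, respectively.
\end{cor}

\end{document}
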